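\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumerate}

\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\genset}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\title[Prescribed generators for automorphism groups]{Prescribed generators for automorphism groups of countable ultrahomogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is \emph{$\frac32$-generated} if each of its non-identity elements belongs to a generating pair. Guralnick and Kantor showed that the finite simple groups have this property. We prove two analogues for the automorphism group of a transitive countable ultrahomogeneous structure $M$. First, let $M$ have free amalgamation and not be a pure set. Then, for every non-identity $f\in\aut(M)$ and every countable $A\subseteq\aut(M)$, there is $g$ such that each element of $A$ is a product of copies of $f$ and $g$. The products can be fixed in advance, independently of $M$, $f$, and $A$. Second, let $M$ have a finite binary language, a uniform way of joining finite substructures, and a simple automorphism group. Then a single conjugacy class contains, for every non-identity $f$, an element which generates a dense subgroup with $f$. This applies, for example, to the random tournament and the random poset. We also show that the analogue for all topologically simple automorphism groups of $\omega$-categorical structures is false.
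\end{abstract}

\maketitle

\section{Introduction}

A countably infinite relational structure $M$ is \emph{ultrahomogeneous} if each isomorphism between two of its finite substructures is the restriction of an automorphism. It is \emph{transitive} if its automorphism group $\aut(M)$ is transitive. An \emph{edge} of $M$ is a set of at least two points which is the set of entries of a tuple in one of the relations of $M$.

If $B$ and $Z$ are finite subsets of $M$, then $B$ is \emph{free from $Z$ over $A$} if $B\cap Z=A$ and every edge contained in $B\cup Z$ is contained in $B$ or in $Z$. An ultrahomogeneous structure has \emph{free amalgamation} if, for all finite $B$ and $Z$ and all $A\subseteq B\cap Z$, some automorphism fixing $A$ pointwise makes $B$ free from $Z$ over $A$. Examples are the random graph, the universal $K_n$-free graphs, their analogues among hypergraphs, and the $2^{\aleph_0}$ digraphs of Henson \cite{henson}.

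A structure is \emph{binary} if it has finitely many relations, each of arity at most $2$. A \emph{uniform sum} for a transitive binary ultrahomogeneous structure $M$ is an orbit $\rhd$ of $\aut(M)$ on ordered pairs of distinct points with the following property: for all finite $A,B\subseteq M$ there is an isomorphic copy $A'\subseteq M$ of $A$ such that $a\rhd b$ for all $a\in A'$ and $b\in B$. We can take $\rhd$ to be domination in the random tournament, incomparability in the random poset, ``greater and non-adjacent'' in the ordered random graph and the ordered $K_n$-free graphs, and distance $\delta$ in the universal metric space with distances $0,1,\ldots,\delta$, where $\delta\geq2$. The automorphism groups of these structures are simple \cite{ckt, ehklz, gmr, mt}.

With the topology of pointwise convergence, $\aut(M)$ is a Polish group. Following Jonu\v{s}as and Mitchell \cite{jm}, for $f\in\aut(M)$ we write
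\begin{align*}
D_f&=\{g\in\aut(M):\genset{f,g}\text{ is dense in }\aut(M)\},\\
\I(M)&=\{g\in\aut(M):\text{every orbit of $g$ is infinite}\}.
\end{align*}

Dense $2$-generated subgroups were found by Macpherson \cite{mac} for the random graph, and by Kaplan and Simon \cite{ks} for all structures with a canonical independence relation. In those results both generators are chosen. This paper is about the problem in which one generator is given. For finite groups that problem is solved: a non-abelian finite simple group has a conjugacy class which contains a generating partner for every non-identity element \cite{gk}; see also \cite{bgh}. For ultrahomogeneous structures it has been studied one structure at a time. Darji and Mitchell treated the symmetric group, the rationals, and the random graph \cite{dm1, dm2}. Jonu\v{s}as and Mitchell \cite{jm} treated the $K_n$-free graphs and disjoint unions of complete graphs. For a universal $K_n$-free graph $M$, they proved that $D_f\cap\I(M)$ is comeagre in $\I(M)$ when $f$ has infinite support.

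Our main theorem has three parts. The first replaces approximation by equality, the second is a topological form of the theorem in \cite{gk}, and the third shows that some hypothesis is needed. None depends on a classification of structures. A \emph{positive word} is one without inverses, and a group is \emph{topologically simple} if it has no proper non-trivial closed normal subgroup.

\begin{thm}\label{thm-main}\mbox{}
\begin{enumerate}[\rm (i)]
\item There are positive words $w_0,w_1,\ldots$ in two letters with the following property. Let $M$ be a transitive ultrahomogeneous structure with free amalgamation such that $\aut(M)\neq\sym(M)$. Let $a_0,a_1,\ldots\in\aut(M)$ be arbitrary, and let $f_0,f_1,\ldots\in\aut(M)\setminus\{1\}$. Then there is $g\in\aut(M)$ such that
\[ w_n(f_n,g)=a_n\quad\text{for all }n\in\N. \]

\item Let $M$ be a transitive binary ultrahomogeneous structure with a uniform sum, and suppose that $\aut(M)$ is simple. Then there is $s\in\aut(M)$ such that, for every $f\neq1$, the set $\{h\in\aut(M):hsh^{-1}\in D_f\}$ is comeagre.

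\item The symplectic group of countably infinite dimension over the field with two elements is topologically simple and has a dense $2$-generated subgroup, but $D_f=\varnothing$ for every transvection $f$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-main}
Let $M$ be as in Theorem~\ref{thm-main}{\rm(i)}.
\begin{enumerate}[\rm (i)]
\item If $A\subseteq\aut(M)$ and $F\subseteq\aut(M)\setminus\{1\}$ are countable, then there is a single $g$ such that, for every $f\in F$, the subsemigroup generated by $f$ and $g$ contains $A$.
\item $D_f\cap\I(M)$ is comeagre in $\I(M)$ for every $f\neq1$.
\end{enumerate}
\end{cor}

Corollary~\ref{cor-main}(ii) contains the theorem of \cite{jm} quoted above. Corollary~\ref{cor-main}(i) is modelled on Galvin's theorem \cite{galvin} that any countable set of permutations of an infinite set lies in a $2$-generated group of permutations. Taking all the $f_n$ equal shows that $w_0,w_1,\ldots$ is a universal sequence for $\aut(M)$ in the sense of \cite{hjmp}, where it is asked whether the automorphism group of the random graph has one. The point of Theorem~\ref{thm-main}(i) is that one of the two letters can be given any non-identity value.

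The proof of Theorem~\ref{thm-main}(i) is a small cancellation argument \cite{ls}. The idea of solving equations by attaching long labelled paths comes from work on words in symmetric groups \cite{dmy} and in the automorphism group of the random graph \cite{dt}. The idea of using $f$ to leave the orbits of $g$ constructed so far comes from \cite{jm}. Automorphisms like $s$ in part (ii), whose powers make any two finite sets independent, are used in \cite{ks}.

Section~\ref{sec-prelim} fixes notation. Sections~\ref{sec-free}, \ref{sec-binary}, and \ref{sec-symp} contain the proofs of parts (i), (ii), and (iii), and can be read independently.

\section{Preliminaries}\label{sec-prelim}

Throughout, $\N=\{0,1,\ldots\}$ and $G=\aut(M)$. Functions are written to the right of their arguments and composed from left to right. The pointwise stabiliser of $A\subseteq M$ is $G_{(A)}$.

A \emph{partial isomorphism} is an isomorphism $q$ between finite substructures of $M$. We regard $q$ as a set of \emph{arrows} $(x,xq)$, each \emph{beginning} at $x$ and \emph{ending} at $xq$, and $|q|$ is the number of arrows. We call $q$ \emph{acyclic} if there are no $x$ and $r\geq1$ with $xq^r=x$. The sets $[q]=\{g\in G:q\subseteq g\}$ form a countable basis for the topology of $G$.

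An automorphism belongs to $\I(M)$ exactly when all of its finite restrictions are acyclic, and so $\I(M)$ is closed. For fixed $f$ and $q$, the set of $g$ with $\genset{f,g}\cap[q]\neq\varnothing$ is open, and so $D_f$ is a $G_\delta$ set. An automorphism $k$ lies in the closure of a subgroup $H$ exactly when $\bar ak\in\bar aH$ for every finite tuple $\bar a$.

\section{Structures with free amalgamation}\label{sec-free}

In this section $M$ is transitive and ultrahomogeneous, has free amalgamation, and satisfies $G\neq\sym(M)$.

Starting from $N_0=0$, we define
\[
m_n=N_n+200(n+1),\qquad \ell_n=\sum_{j=1}^{200}(m_n+j),\qquad N_{n+1}=N_n+(N_n+1)(\ell_0+\cdots+\ell_n)^2,
\]
and
\[
w_n(\alpha,\beta)=\beta^{m_n+1}\,\alpha\,\beta^{m_n+2}\,\alpha\cdots\alpha\,\beta^{m_n+200}.
\]
The exponents $m_n+j$, for $n\in\N$ and $1\leq j\leq200$, are all distinct, and $m_n<m_n+j\leq2m_n$.

Fix $a_n\in G$ and $f_n\in G\setminus\{1\}$ for all $n\in\N$. Theorem~\ref{thm-main}(i) is the case $k=0$, $q=\varnothing$ of the following result.

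\begin{thm}\label{thm-free}
Let $k\in\N$ and let $q$ be an acyclic partial isomorphism with $|q|\leq N_k$. Then there is $g\in\I(M)\cap[q]$ such that $w_n(f_n,g)=a_n$ for all $n\geq k$.
\end{thm}

We require three lemmas. The first supplies new points which are moved by given automorphisms; similar arguments appear in \cite{jm, mt}.

\begin{lem}\label{lem-moved}
Let $A\subseteq Z\subseteq M$ and $F\subseteq G\setminus\{1\}$ be finite, and let $x\in M\setminus A$. Then there is $y\in xG_{(A)}\setminus Z$, moved by every element of $F$, such that every edge $e$ with $y\in e\subseteq Z\cup\{y\}$ is contained in $A\cup\{y\}$.
\end{lem}

\begin{proof}
Free amalgamation gives a point $y$ with every required property except that of being moved, and these properties hold throughout $yG_{(Z)}$. Hence it suffices to prove the following statement and apply it to the elements of $F$ in turn.
\begin{quote}
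If $Z$ is finite, $y\notin Z$, and $f\neq1$, then there are a finite $Z'\supseteq Z$ and $y'\in yG_{(Z)}\setminus Z'$ such that $f$ moves every point of $y'G_{(Z')}$.
\end{quote}
Since $G$ is transitive and $G\neq\sym(M)$, every point belongs to an edge. Call a point $c$ \emph{isolated from} a finite set $X$ if $c\notin X$ and no edge contained in $X\cup\{c\}$ contains $c$. The points isolated from $X$ form a single $G_{(X)}$-orbit.

Let $X$ be finite and let $af\neq a$. Choose an edge $e\ni a$ which is free from $X\cup\{a,af\}$ over $\{a\}$. Then $(e\setminus\{a\})\cup\{af\}$ is not an edge, and so $f$ moves some $c\in e\setminus\{a\}$. As $c\notin X$, it follows that $f$ moves infinitely many points. We may therefore repeat the argument with $a\notin X$, and then $c$ is isolated from $X$.

Take such a moved point $c$ for $X=Z\cup Zf^{-1}$, so that $cf\notin Z\cup\{c\}$. Let $e\ni y$ be an edge which is free from $Z\cup\{y\}$ over $\{y\}$. The points of $e\setminus\{y\}$ are isolated from $Z$. After applying an element of $G_{(Z)}$ to $y$ and $e$, we may assume that $c\in e\setminus\{y\}$. After applying an element of $G_{(Z\cup\{c\})}$, we may also assume that $cf\notin e$.

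Set $b=e\setminus\{y\}$ and $Z'=Z\cup b\cup bf$. Choose $y'\in yG_{(Z\cup b)}$ such that $Z\cup b\cup\{y'\}$ is free from $Z'$ over $Z\cup b$. If $u\in y'G_{(Z')}$, then $b\cup\{u\}$ is an edge. But $bf\cup\{u\}$ is not an edge, because $cf\in bf\setminus(Z\cup b)$. Hence $uf\neq u$.
\end{proof}

Let $\Pi_n=\{n\}\times\Z/\ell_n\Z$. We call its elements \emph{positions}, and write $(n,i)+j=(n,i+j)$. The equation $w_n(f_n,g)a_n^{-1}=1$ has the form
\begin{equation}\label{eq-relator}
g\lambda_{(n,0)}\;g\lambda_{(n,1)}\cdots g\lambda_{(n,\ell_n-1)}=1.
\end{equation}
The last position, where $\lambda_\pi=a_n^{-1}$, is called \emph{wild}. The $199$ positions coming from the letter $\alpha$, where $\lambda_\pi=f_n$, are \emph{marked}. The remaining positions, where $\lambda_\pi=1$, are \emph{plain}. Two positions \emph{match} unless one is plain and the other is marked. A wild position matches everything, because we assume nothing about $a_n$.

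\begin{lem}\label{lem-pieces}
Let $\pi\in\Pi_n$ and $\pi'\in\Pi_{n'}$, and let $m=\min(m_n,m_{n'})$. If $\pi+j$ matches $\pi'+j$ for all $0\leq j<13m$, then $\pi=\pi'$.
\end{lem}

\begin{proof}
We may assume that $m=m_n$. There are at most two $j$ in the given range for which $\pi+j$ or $\pi'+j$ is wild. So there is an interval of $4m$ values of $j$ on which neither is wild. On this interval $\pi+j$ is marked if and only if $\pi'+j$ is marked. Any $2m$ consecutive positions of $\Pi_n$ include one that is not plain, and so the interval contains two successive marked positions. The distance between them is one of the exponents, and this exponent determines the word and the place in it. Hence $\pi=\pi'$.
\end{proof}

An \emph{$n$-state} is a pair $(\pi,x)\in\Pi_n\times M$. Let $p$ be a partial isomorphism. If $x\in\dom(p)$, then there is a \emph{step}
\[ (\pi,x)\longmapsto(\pi+1,\ xp\lambda_\pi), \]
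which \emph{uses} the arrow $(x,xp)$. A sequence of $d$ consecutive steps between $n$-states is an \emph{$n$-walk} of \emph{length} $d$. Each state has at most one successor and at most one predecessor. So the $n$-states are partitioned into finite paths, possibly of length $0$, and cycles. These are the \emph{$n$-tracks} of $p$. An $n$-track is \emph{closed} if it is a cycle of length exactly $\ell_n$. If $((n,0),x)$ lies on a closed track, then the left side of \eqref{eq-relator} fixes $x$ for all $g\in[p]$.

For finite $K\subseteq\N$, we say that $p$ is \emph{$K$-good} if it is acyclic and, for all $n\in K$, every $n$-track of $p$ is closed or is a path of length at most $26m_n$.

\begin{lem}\label{lem-stage}
Let $q$ be $K$-good and let $z\in M$. Then $q$ has a $K$-good extension $q'$ such that
\[ |q'|\leq|q|+(|q|+1)\Big(\sum_{n\in K}\ell_n\Big)^2 \]
and every $n$-state $(\pi,x)$ with $n\in K$ and $x\in\dom(q)\cup\{z\}$ lies on a closed track of $q'$.
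\end{lem}

We first deduce the theorem and its corollary, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm-free}]
Let $M=\{z_k,z_{k+1},\ldots\}$ and $q_k=q$. Suppose that $n\geq k$, that $q_n$ is $\{k,\ldots,n-1\}$-good, and that $|q_n|\leq N_n$. Since $q_n$ is acyclic, an $n$-walk makes at most $N_n<m_n$ consecutive steps within any one of the powers $\beta^{m_n+j}$. It therefore cannot traverse a whole power, and its length is at most $2N_n$. Hence $q_n$ is $\{k,\ldots,n\}$-good. Lemma~\ref{lem-stage}, with $z=z_n$, gives a $\{k,\ldots,n\}$-good extension $q_{n+1}$ with $|q_{n+1}|\leq N_{n+1}$.

Choose $\pi\in\Pi_n$ with $\pi-1$ plain. The state $(\pi,z_n)$ has a successor and a predecessor under $q_{n+1}$, and so $z_n\in\dom(q_{n+1})\cap\ran(q_{n+1})$. Thus $g=\bigcup_nq_n$ belongs to $\I(M)\cap[q]$. For $n\geq k$, every $n$-state lies on a closed track of $q_r$ when $r$ is large enough. Hence $g$ satisfies \eqref{eq-relator}.
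\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
For (i), let $(f_n,a_n)$ run through $F\times A$. For (ii), let $q$ be a finite restriction of an element of $\I(M)$, and choose $k$ with $N_k\geq|q|$. Apply Theorem~\ref{thm-free} with $f_n=f$ for all $n$ and with $\{a_n:n\geq k\}$ dense in $G$. This shows that the $G_\delta$ set $D_f\cap\I(M)$ is dense in $\I(M)$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem-stage}}

Only $n$-states with $n\in K$ are considered in this proof. Let
\[
Y_0=\dom(q)\cup\ran(q)\cup\{z\}\quad\text{and}\quad\Lambda=\{1\}\cup\{f_n^{\pm1},a_n^{\pm1}:n\in K\}.
\]
A track of $q$ is \emph{active} if it is not closed and contains a state $(\pi,x)$ with $x\in\dom(q)\cup\{z\}$. There are at most $(|q|+1)\sum_{n\in K}\ell_n$ active tracks. We will close all of them, adding at most $\ell_n$ \emph{new} arrows for each active $n$-track; this gives the bound on $|q'|$. An active track keeps its name, and is still called active, as it grows.

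\medskip\noindent\textbf{Moves and cells.}
At any moment, let $p$ be the partial isomorphism constructed so far. Let $Y$ consist of $Y_0$ and the \emph{fresh} points chosen so far, and let $Z=Y\Lambda^3$. We will always have $\dom(p)\cup\ran(p)\subseteq Y\Lambda$. An active track which is still a path can be extended in two ways.

For a \emph{forward move}, let $(\pi,x)$ be its last state, so that $x\notin\dom(p)$. By ultrahomogeneity and Lemma~\ref{lem-moved}, there is a point $y\notin Z$, moved by $f_n$ for all $n\in K$, such that $p\cup\{(x,y)\}$ is a partial isomorphism and
\begin{equation}\label{eq-forward}
\text{every edge $e$ with $y\in e\subseteq Z\cup\{y\}$ is contained in $\ran(p)\cup\{y\}$.}
\end{equation}
We add the arrow $(x,y)$, declare $y$ fresh, and call $y\Lambda$ a \emph{forward cell}.

For a \emph{backward move}, let $(\pi+1,y\lambda_\pi)$ be the first state of the track, so that $y\notin\ran(p)$. There is a point $x\notin Z$, moved by $f_n$ for all $n\in K$, such that $p\cup\{(x,y)\}$ is a partial isomorphism and
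\begin{equation}\label{eq-backward}
\text{every edge $e$ with $x\in e\subseteq Z\cup\{x\}$ is contained in $\dom(p)\cup\{x\}$.}
\end{equation}
We add the arrow $(x,y)$, declare $x$ fresh, and call $x\Lambda$ a \emph{backward cell}.

Forward and backward cells are \emph{fresh cells}, and $Y_0\Lambda$ is the \emph{old cell}. Since $\Lambda=\Lambda^{-1}$ and fresh points are chosen outside $Y\Lambda^3$, no element of $\Lambda$ maps a point of one cell to a point of another. So the cells are disjoint, and in any walk each arrow begins in the cell where the previous arrow ends.

The construction below adds three kinds of arrows:
\begin{itemize}
\item by a forward move, from the old cell or a forward cell to a new forward cell;
\item by a backward move, from a new backward cell to a backward cell or the old cell;
\item a \emph{closing arrow}, from a forward cell to a backward cell.
\end{itemize}
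Consequently:
\begin{enumerate}
\item[(A)] Exactly one arrow ends in each forward cell, and it ends at the fresh point. Exactly one arrow begins in each backward cell, and it begins at the fresh point.
\end{enumerate}
A \emph{passage} is a sequence of new arrows in which each arrow but the last ends in a fresh cell, and the next arrow begins in that cell.
\begin{enumerate}
\item[(B)] If an $n$-walk and an $n'$-walk use the same passage, starting at different positions, then the passage has at most $13\min(m_n,m_{n'})$ arrows.
\end{enumerate}
To see this, suppose that the walks use an arrow of the passage, other than the last, at positions $\pi$ and $\pi'$. Let $u$ be the fresh point of the cell where that arrow ends. Since the walks also use the same next arrow, (A) gives $u\lambda_\pi=u\lambda_{\pi'}$ if the cell is forward, and $u\lambda_\pi^{-1}=u\lambda_{\pi'}^{-1}$ if it is backward. As $u$ is moved by $f_n$ and $f_{n'}$, the positions $\pi$ and $\pi'$ match. So (B) follows from Lemma~\ref{lem-pieces}.

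\medskip\noindent\textbf{The first round.}
For each active $n$-track $W$, we make forward moves until $W$ has gained at least $14m_n$ steps at its end. We then make backward moves until it has gained at least $14m_n$ steps at its beginning. Some of these steps may use arrows already added for other tracks. The states gained at the end have their points in forward cells, and those gained at the beginning have their points in backward cells. So the active tracks remain distinct paths.

Suppose that the forward extension of $W$ shares an arrow with that of another active track. By (A), the two extensions use the same passage from the old cell up to this arrow. They do so at different positions, since distinct tracks have no common state. By (B), the arrow is among the first $13m_n$ in the extension of $W$. The same argument applies to backward extensions.

It follows that, after this round, $W$ has gained exactly $14m_n$ steps in each direction, and so has length at most $54m_n$. Moreover, no other active track visits the two cells in which $W$ now begins and ends.

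\medskip\noindent\textbf{The second round.}
We take the active tracks one at a time. For an active $n$-track $W$, we make $60m_n$ forward moves, and then backward moves until $W$ has length $\ell_n-1$. Since $\ell_n>200m_n$, there are more than $60m_n$ backward moves. Now $W$ has exactly one state at each position. Let $(\pi,x)$ be its last state and $(\pi+1,y\lambda_\pi)$ its first. We add the closing arrow $(x,y)$, which closes $W$. All arrows added in the turn of $W$ begin and end in cells visited by no other active track, and so the other active tracks do not change.

We must show that the closing arrow gives a partial isomorphism, and that the final result is $K$-good. The next two claims hold at every moment of the construction.

\medskip\noindent\textbf{Claim 1.} \emph{Every passage consists of consecutive arrows of one active track.}

No arrow leads from a backward cell to a forward cell. Hence the passage has an arrow such that the intermediate cells before it are forward and those after it are backward. By (A), the track for which this arrow was added uses the whole passage.

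\medskip
In particular, a passage which begins and ends in the old cell consists of all the new arrows of an active $n'$-track, for some $n'$, and so it has at least $28m_{n'}$ arrows.

\medskip\noindent\textbf{Claim 2.} \emph{The map $p$ is acyclic. An $n$-walk which lies neither on an active track nor on a closed track of $q$ has length at most $26m_n$.}

Such a walk uses no arrow of $q$. Cut it into passages at its visits to the old cell. By Claim~1, each of these passages is also used by an active $n'$-track, for some $n'$, necessarily at different positions. By (B), it has at most $13\min(m_n,m_{n'})$ arrows, and so it cannot both begin and end in the old cell. Thus there are at most two passages, which gives the bound.

A cycle of $p$ would contain a new arrow, since $q$ is acyclic. By Claim~1, it would then contain all the new arrows of some active track, consecutively. At some marked position this track passes through a fresh cell. There one arrow ends and the next begins at different points, because the fresh point is moved by every $f_n$ with $n\in K$. This is impossible in a cycle of $p$.

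\medskip\noindent\textbf{Claim 3.} \emph{If $(x,y)$ is the closing arrow of the $n$-track $W$, and $p$ is the partial isomorphism just before it is added, then $p\cup\{(x,y)\}$ is a partial isomorphism.}

We have $x\notin\dom(p)$ and $y\notin\ran(p)$. Let $(\pi,x)$ be the last state of $W$, and let
\[ C=\{c\in M:(\pi,c)\text{ lies on a closed track of }p\}\subseteq\dom(p). \]
The partial isomorphism $\lambda_\pi\,p\lambda_{\pi+1}\cdots p\lambda_{\pi+\ell_n-1}$ maps $y$ to $x$, and maps $cp$ to $c$ for all $c\in C$. Hence $p|_C\cup\{(x,y)\}$ is a partial isomorphism. It therefore suffices to prove:
\begin{enumerate}[(a)]
\item every edge $e$ with $x\in e\subseteq\dom(p)\cup\{x\}$ is contained in $C\cup\{x\}$;
\item every edge $e$ with $y\in e\subseteq\ran(p)\cup\{y\}$ is contained in $Cp\cup\{y\}$.
\end{enumerate}
The active $n$-tracks whose turn has not yet come have length at most $54m_n$. Together with Claim~2, this shows that
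\begin{equation}\label{eq-long}
\text{every $n$-walk of length at least $60m_n$ lies on $W$ or on a closed track.}
\end{equation}

We prove (a). Let $r=60m_n$. Let $(x_0,y_1),\ldots,(x_{r-1},y_r)$ be the arrows added by the forward moves in the turn of $W$, so that $x_j=y_j\mu_j$ for $1\leq j\leq r$, where $\mu_j=\lambda_{\pi-r+j-1}$ and $x_r=x$. Let $X_j$ be the domain of the partial isomorphism after $j$ of these moves. Thus $X_j=X_{j-1}\cup\{x_{j-1}\}$.

Suppose that $e$ contains a fresh point from the backward moves in the turn of $W$. Then \eqref{eq-backward}, applied to the last such point to be chosen, gives $x\in\dom(p)$, which is false. Hence $e_r=e$ satisfies $x_r\in e_r\subseteq X_r\cup\{x_r\}$.

Now let $j\geq1$, and let $e_j$ be an edge with $x_j\in e_j\subseteq X_j\cup\{x_j\}$. The edge $e_j\mu_j^{-1}$ contains $y_j$. Its other points lie in $X_j\Lambda$, which was contained in $Z$ when $y_j$ was chosen. By \eqref{eq-forward}, $e_j\mu_j^{-1}\subseteq X_jp$. So $e_{j-1}=e_j\mu_j^{-1}p^{-1}$ is an edge with
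\[ x_{j-1}\in e_{j-1}\subseteq X_j=X_{j-1}\cup\{x_{j-1}\}. \]
By induction, for every $c\in e$ there is a walk of length $r$ ending at $(\pi,c)$. If $c\neq x$, then this state is not on $W$, and so $c\in C$ by \eqref{eq-long}. This proves (a).

For (b), we apply the same induction to the backward moves in the turn of $W$, exchanging domains with ranges and using \eqref{eq-backward}. No points were chosen after these moves, so the induction starts immediately. It shows that, for every $c\in e$, a walk of length more than $60m_n$ begins at $(\pi+1,c\lambda_\pi)$. If $c\neq y$, then this state is not on $W$, and so it lies on a closed track by \eqref{eq-long}. Its predecessor is $(\pi,cp^{-1})$, and hence $c\in Cp$. This proves Claim~3.

\medskip
Let $q'$ be the partial isomorphism at the end of the second round. The closed tracks of $q$ and the active tracks are closed tracks of $q'$. By Claim~2, $q'$ is acyclic and each of its other $n$-tracks is a path of length at most $26m_n$. Hence $q'$ is as required. \qed

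\section{Binary structures}\label{sec-binary}

In this section $M$ is a transitive binary ultrahomogeneous structure with a uniform sum $\rhd$. For sets or tuples $A$ and $B$, we write $A\rhd B$ if $a\rhd b$ for all $a\in A$ and $b\in B$. Since $M$ is binary, partial isomorphisms $p$ and $q$ satisfy:
\begin{equation}\label{eq-union}
\text{if $\dom(p)\rhd\dom(q)$ and $\ran(p)\rhd\ran(q)$, then $p\cup q$ is a partial isomorphism.}
\end{equation}
We fix finite sets $M_0\subseteq M_1\subseteq\cdots$ with union $M$.

We call $f\in G$ \emph{bounded} if there is a finite set $D$ such that $f$ fixes every $x$ with $x\rhd D$. The bounded automorphisms form a normal subgroup of $G$. We will deduce Theorem~\ref{thm-main}(ii) from the following result, in which $G$ need not be simple.

\begin{thm}\label{thm-binary}
There is $s\in G$ without fixed points such that, for every unbounded $f\in G$, there is a non-trivial closed normal subgroup $N_f$ of $G$ which is contained in the closure of $\genset{f,hsh^{-1}}$ for a comeagre set of $h\in G$.
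\end{thm}

\begin{lem}\label{lem-left}
Let $A\subseteq A'$ and $D$ be finite, with $A\rhd D$. Then $A'h\rhd D$ for some $h\in G_{(A)}$.
\end{lem}

\begin{proof}
Choose $k\in G$ with $A'k\rhd D$. By \eqref{eq-union}, there is $k'\in G_{(D)}$ with $akk'=a$ for all $a\in A$. Take $h=kk'$.
\end{proof}

\begin{lem}\label{lem-shift}
There is $s\in G$ such that, for all $x,y\in M$, we have $xs^n\rhd y$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
The sets $X_r=\{x:x\rhd M_r\}$ are non-empty and decreasing, and their intersection is empty. For every $n\geq1$ and every structure $B$ on $\{0,\ldots,n\}$ which embeds in $M$, we define a function $F_B:M^n\to M$ as follows. If $\bar a=(a_0,\ldots,a_{n-1})$ is a copy of the substructure of $B$ on $\{0,\ldots,n-1\}$, then $F_B(\bar a)$ is a point completing it to a copy of $B$. Otherwise $F_B(\bar a)=a_0$. If some $X_r$ contains $\bar a$, then by Lemma~\ref{lem-left} we can choose $F_B(\bar a)$ in the smallest such $X_r$. Let $M^+$ be the expansion of $M$ by these functions. Every $X_r$ is closed under them.

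Enumerate the terms of the language of $M^+$ as $t_0,t_1,\ldots$. Recursively choose $r_0<r_1<\cdots$ and $b_k\in X_{r_k}$ so that $M_{r_k}$ contains all values of $t_0,\ldots,t_k$ on tuples from $\{b_0,\ldots,b_{k-1}\}$. For any two terms $t$ and $t'$, we then have
\begin{equation}\label{eq-terms}
t(b_{j_1},\ldots,b_{j_v})\rhd t'(b_{i_1},\ldots,b_{i_u})
\end{equation}
whenever $i_1<\cdots<i_u<j_1<\cdots<j_v$ and $i_1$ is large enough. The relation $\rhd$ is defined by a quantifier-free formula. By Ramsey's theorem and compactness, as in the usual Ehrenfeucht--Mostowski construction \cite[Section 5.1]{tz}, some model of the theory of $M^+$ contains an indiscernible sequence $(c_i)_{i\in\Z}$ which satisfies \eqref{eq-terms} for all terms and all increasing indices.

Let $M'$ be the substructure generated by the $c_i$. It is countable. In the language of $M$, its finite substructures embed in $M$, and the functions $F_B$ give it the one-point extension property. Hence it is isomorphic to $M$. By indiscernibility, $c_i\mapsto c_{i+1}$ extends to an automorphism $s$ of $M'$. Every point of $M'$ is the value of a term on finitely many $c_i$, and so \eqref{eq-terms} shows that $s$ is as required.
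\end{proof}

A pair $(\bar a,\bar b)$ of finite tuples is \emph{$f$-recurrent} if, for every finite $D$, there is $k\in G$ such that
\[ \bar ak\rhd D,\qquad\bar bk\rhd D,\qquad\text{and}\qquad\bar akf=\bar bk. \]
The set of $f$-recurrent pairs is invariant under $G$. It is also closed under deleting, repeating, and permuting corresponding entries of the two tuples.

\begin{lem}\label{lem-recurrent}
Let $(\bar a,\bar b)$ be $f$-recurrent. For every $c\in M$ there is $d\in M$, and for every $d\in M$ there is $c\in M$, such that $(\bar ac,\bar bd)$ is $f$-recurrent.
\end{lem}

\begin{proof}
Let $c$ be given. For each $r$, choose $k_r$ as in the definition for $D=M_r\cup M_rf^{-1}$. By Lemma~\ref{lem-left}, we may assume that $ck_r\rhd D$ as well. Set $d_r=ck_rfk_r^{-1}$, so that $d_rk_r=ck_rf\rhd M_r$.

Since the language is finite, the pointwise stabiliser of $\bar a\bar bc$ has finitely many orbits on $M$. So there is $d$ such that, for infinitely many $r$, some $u_r$ in this stabiliser maps $d$ to $d_r$. The elements $u_rk_r$ show that $(\bar ac,\bar bd)$ is $f$-recurrent. The other assertion follows because $(\bar b,\bar a)$ is $f^{-1}$-recurrent.
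\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-binary}]
Let $s$ be as in Lemma~\ref{lem-shift}. It has no fixed points, since $\rhd$ is irreflexive. Let $f$ be unbounded, let $\approx$ be the equivalence relation on finite tuples generated by the $f$-recurrent pairs, and let
\[ N_f=\{k\in G:\bar ak\approx\bar a\text{ for every finite tuple }\bar a\}. \]
This is a closed subgroup, and it is normal since $\approx$ is $G$-invariant. Equivalent tuples lie in the same $G$-orbit. By Lemma~\ref{lem-recurrent} and a back-and-forth argument, $\bar a\approx\bar b$ implies that $\bar b\in\bar aN_f$.

For every $r$ there is $x_r\rhd M_r\cup M_rf^{-1}$ with $x_rf\neq x_r$. Infinitely many of the pairs $(x_r,x_rf)$ lie in one $G$-orbit, and the pairs in that orbit are $f$-recurrent. Hence $N_f\neq\{1\}$.

For an $f$-recurrent pair $(\bar a,\bar b)$, consider the open set
\[ U(\bar a,\bar b)=\{h\in G:\bar as^nh^{-1}fhs^{-n}=\bar b\text{ for some }n\in\N\}. \]
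To see that it is dense, let $q$ be a partial isomorphism. Choose $k$ as in the definition of recurrence for $D=\dom(q)$, and choose $n$ with $\bar as^n\rhd\ran(q)$ and $\bar bs^n\rhd\ran(q)$. By \eqref{eq-union}, some $h\in[q]$ maps $\bar ak$ to $\bar as^n$ and $\bar bk$ to $\bar bs^n$. Then
\[ \bar as^nh^{-1}fh=\bar akfh=\bar bkh=\bar bs^n, \]
and so $h\in U(\bar a,\bar b)$.

The intersection of the countably many sets $U(\bar a,\bar b)$ is comeagre. For $h$ in this intersection, each $\approx$-class lies in one orbit of $\genset{h^{-1}fh,s}$, and so the closure of this group contains $N_f$. Since $N_f$ is normal, the same holds for the conjugate group $\genset{f,hsh^{-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}{\rm(ii)}]
The automorphism $s$ has no fixed points, so it is unbounded. Since $G$ is simple, the normal subgroup of bounded automorphisms is trivial. Hence Theorem~\ref{thm-binary} applies to every $f\neq1$, and simplicity gives $N_f=G$.
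\end{proof}

By the Baire category theorem, any countable set of non-identity elements of such a group has a common partner in the conjugacy class of $s$.

\section{A symplectic counterexample}\label{sec-symp}

Let $V$ be the orthogonal direct sum of hyperbolic planes $P_i$, $i\in\Z$, over the field with two elements. Let $B$ be its alternating form and let $G=\Sp(V)$. By Witt's theorem, every isometry between finite subspaces extends to an element of $G$. So $G$ has finitely many orbits on $V^n$ for each $n$, and naming these orbits makes $V$ an $\omega$-categorical ultrahomogeneous structure with automorphism group $G$. For $v\neq0$, the \emph{transvection} $t_v\in G$ is given by $xt_v=x+B(x,v)v$.

\begin{proof}[Proof of Theorem~\ref{thm-main}{\rm(iii)}]
Let $G_0$ be the union of the simple groups $\Sp(P_{-n}\oplus\cdots\oplus P_n)$, $n\geq1$, each acting trivially on the remaining planes. Then $G_0$ is simple, contains all transvections, and is dense by Witt's theorem. If a normal subgroup contains $h$ and $vh\neq v$, then it contains the non-identity element $t_vh^{-1}t_vh=t_vt_{vh}$ of $G_0$, and so it contains $G_0$. Hence $G$ is topologically simple.

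Let $s\in G$ map $P_i$ to $P_{i+1}$ for all $i$. If $p$ and $q$ are isometries between finite subspaces, then $p$ and $s^{-n}qs^n$ have a common extension in $G$ for large $n$. By the Baire category theorem, there is $g$ whose conjugates under $\genset{s}$ are dense. Thus $\genset{s,g}$ is dense.

Finally, suppose that $\genset{t_v,g}$ is dense for some $v\neq0$ and $g\in G$. Then this group is transitive on $V\setminus\{0\}$. The span of $\{vg^n:n\in\Z\}$ is invariant under $t_v$ and $g^{\pm1}$, and so it equals $V$. A linear relation among the $vg^n$ would make this span finite-dimensional. Hence the $vg^n$ form a basis, and there is a unique quadratic form $Q$ on $V$ with
\[ Q(x+y)=Q(x)+Q(y)+B(x,y)\quad\text{and}\quad Q(vg^n)=1\text{ for all }n\in\Z. \]
By uniqueness, $g$ preserves $Q$. So does $t_v$, because
\[ Q(xt_v)=Q(x)+B(x,v)Q(v)+B(x,v)^2=Q(x). \]
By transitivity, $Q$ takes the value $1$ on every non-zero vector. But then $Q(x+y)=0$ for non-zero $x\in P_0$ and $y\in P_1$, a contradiction.
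\end{proof}

The obstruction here comes from the fact that $t_v-1$ has rank one. Our methods do not decide whether this is the only topologically simple automorphism group of a countably infinite $\omega$-categorical structure in which $D_f$ is empty for some $f\neq1$.

\end{document}
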